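\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\link}[1]{\;\overset{#1}{\text{------}}\;}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On the Hardness of Partially Dynamic Bipartite Matching:\\
A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Amortized lower bounds for incremental and decremental graph algorithms
    tend to need special reductions, because the reduction cannot undo its own
    updates. A standard example is a theorem of Dahlgaard [ICALP'16]: under the
    online matrix-vector multiplication conjecture, no such algorithm maintains
    the size of a maximum bipartite matching with amortized update time
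    $O(n^{1-\eps})$ and query time $O(n^{2-\eps})$. We give a proof of this
    theorem that is simpler in two ways:
    \begin{itemize}
        \item Every answer is certified by writing down a matching or a vertex
            cover in a smaller graph. We need no invariant on the matchings of
            earlier phases and no analysis of what a maximum matching looks
            like.
        \item One construction and one lemma give both the incremental and the
            decremental bound. The original proof writes out only the former.
    \end{itemize}
\end{abstract}

\section{Introduction}
For most problems in \textbf{P} we cannot prove that the best known running
time is optimal. What we can often prove is a \emph{conditional lower bound
(CLB)}: a reduction showing that a faster algorithm would refute a conjecture
about some well-studied problem.

Dynamic graph problems have been a productive target for such reductions
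\cite{Patrascu10,AbboudV14,HenzingerKNS15,KopelowitzPP16}. Here an algorithm
answers queries about a graph that changes one edge at a time. The algorithm is
\emph{incremental} if it supports only insertions, \emph{decremental} if it
supports only deletions, and \emph{partially dynamic} in either case. This
paper revisits the CLB of Dahlgaard~\cite{Dahlgaard16} for partially dynamic
bipartite matching.

\subsection{Difficulties of amortized bounds}
A reduction to a dynamic problem usually runs in phases. Each phase encodes a
question in the graph, makes a query, and cleans up. With only insertions there
is no way to clean up. Restoring the memory of the algorithm is no substitute:
an amortized bound permits an occasional very expensive operation, and a
reduction that rolls back may pay for that operation in every phase. The edges
of old questions therefore stay in the graph, and the main burden of the proof
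is to show that they do not corrupt later answers.

\subsection{Status of the assumptions}
The paper \cite{Dahlgaard16} gives CLBs for matching, maximum flow and
diameter. Its first theorem is the matching bound, which assumes the online
matrix-vector multiplication (OMv) conjecture, as do the flow bounds derived
from it. The remaining bounds assume the strong exponential time hypothesis
(SETH), or that at least one of SETH and the 3SUM and APSP conjectures holds.
Preprints from October 2026 report refutations of all three
\cite{AlmanV26,OpenAI26}. To our knowledge the OMv conjecture is still open.
Some ``hinted'' variants of it are refuted in \cite{AlmanV26}, but the
conjecture itself remains in use \cite{AbboudASW26}. We thus regard the
matching bound as the main theorem of \cite{Dahlgaard16}, and we do not revisit
the bounds based on other assumptions.

\subsection{Our results}

\subparagraph*{Maximum bipartite matching}
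In this problem a query asks for the size of a maximum matching in the current
bipartite graph. Abboud and Vassilevska Williams~\cite{AbboudV14} proved CLBs
for algorithms that support both insertions and deletions. For amortized
incremental algorithms, Kopelowitz, Pettie and Porat~\cite{KopelowitzPP16}
excluded update time $O(n^{1/3-\eps})$ under the 3SUM conjecture, and Henzinger
et al.~\cite{HenzingerKNS15} excluded $O(m^{1/2-\eps})$ on sparse graphs with
$m$ edges under the OMv conjecture. Dahlgaard then obtained the following
bound, which we reprove.

\begin{theorem}[{\cite[Theorem 1]{Dahlgaard16}}]\label{thm:matching}
    Assume the OMv conjecture and let $\eps>0$. Then no incremental algorithm,
    and no decremental algorithm, maintains the size of a maximum matching in a
    bipartite graph on $n$ nodes with amortized update time $O(n^{1-\eps})$ and
    query time $O(n^{2-\eps})$.
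\end{theorem}

The OMv bounds for maximum flow in \cite[Theorem 3]{Dahlgaard16} are deduced
there from Theorem~\ref{thm:matching} by textbook reductions, so they inherit
the new proof. The original proof of Theorem~\ref{thm:matching} is the simplest
earlier one that we know of. Later papers restate its construction
\cite{HenzingerSSY24}, adapt it to weight updates \cite{HenzingerPS21}, or use
the theorem as a black box \cite{AdenaHKR26}. The reduction of Henzinger, Paz
and Sricharan~\cite{HenzingerPS22} achieves maximum degree three, but it uses
quadratically many nodes and gives the exponent $1/2$.

\subparagraph*{The simplification}
For an $n\times n$ matrix, the reduction of \cite{Dahlgaard16} uses $12n$ nodes
and five steps per phase. Its analysis first shows that between phases the
non-isolated nodes have a perfect matching whose edges are forced one after
another. It then follows an arbitrary larger matching through six groups of
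nodes, and rules out that it makes use of an earlier phase.

We need neither argument. When the answer to a question is $0$ we write down a
small vertex cover. Any other phase with edges in the graph has two nodes that
touch all of those edges, and putting these two nodes in the cover disposes of
that phase. It does not matter whether the phase lies in the past or in the
future, so the same lemma handles insertions and deletions. Our graph has $8n$
nodes, and a phase consists of two batches of updates with a query between
them.

\subparagraph*{Ideas from earlier work}
Our graph is a pruned version of Dahlgaard's. Using fresh nodes in every phase
and neutralizing them with neighbours of degree one is his idea; Saranurak and
Wang~\cite{SaranurakW26} recently isolated its analogue for flows as a lemma.
Splitting rows and columns into matched pairs is the usual reduction from
reachability to matching, as in \cite{AbboudV14}. Letting the input vectors
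decide only the order of a fixed set of updates is a pattern from the partially
dynamic shortest-path bounds of \cite{HenzingerKNS15}, also exploited in
\cite{HenzingerSSY24}. Bounding a matching by a vertex cover is the easy half
of K\H{o}nig's theorem. Our contribution is the shorter proof obtained by
combining these.

\subsection{A note on deletions, preprocessing and randomization}
In \cite{Dahlgaard16} the decremental bound is covered by a general remark that
the insertions can be reversed. For an online problem this needs a further
argument, since the final graph of that reduction records all the input
vectors, which are not known at the start. In our reduction the graph between
phases does not depend on the vectors, so the issue does not arise.

As in \cite{Dahlgaard16}, an incremental algorithm may insist on starting from
the empty graph, and a decremental one from the complete (bipartite) graph. Our
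proof also allows any polynomial preprocessing time, because preprocessing
happens before the first vector arrives. Finally, it allows randomized
algorithms that answer each query correctly with probability at least $2/3$.
Our updates do not depend on the answers, so we may take the majority answer of
$O(\log n)$ independent copies and absorb the logarithm by decreasing $\eps$.

\section{Preliminaries}

\subparagraph*{Notation}
All matrices, vectors and products are boolean, and indices range over
$[n]=\{0,\ldots,n-1\}$. Thus $u^TMv=1$ exactly when $u_j=M_{jk}=v_k=1$ for some
$j,k$. A \emph{vertex cover} is a set of nodes containing an endpoint of every
edge. No matching is larger than a vertex cover, since the edges of a matching
share no endpoints.

\subparagraph*{Online vector-matrix-vector multiplication}
We use two problems introduced by Henzinger et al.

\begin{definition}[OMv and OuMv \cite{HenzingerKNS15}]
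    In both problems we are given an $n\times n$ matrix $M$, followed by $n$
    rounds. In round $i$ of \emph{OMv} we receive a vector $v^i$ and must
    output $Mv^i$. In round $i$ of \emph{OuMv} we receive two vectors $u^i,v^i$
    and must output $(u^i)^TMv^i$. Each output is due before the next round
    begins.
\end{definition}

\begin{conjecture}[OMv conjecture \cite{HenzingerKNS15}]\label{conj:omv}
    For no $\eps>0$ can OMv be solved in total time $O(n^{3-\eps})$ with error
    probability at most $1/3$.
\end{conjecture}

The following standard fact is the only outside result that we use. The proof
in \cite{Dahlgaard16} starts from it as well.

\begin{theorem}[{\cite[Theorem 2.4]{HenzingerKNS15}}]\label{thm:oumv}
    If Conjecture~\ref{conj:omv} holds, then for no $\eps>0$ can OuMv be solved
    in total time $O(n^{3-\eps})$ with error probability at most $1/3$, even
    after preprocessing $M$ for polynomial time.
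\end{theorem}

\section{Incremental and decremental maximum matching}
Consider an OuMv instance with matrix $M$. Create a node $r_j$ for each row, a
node $c_k$ for each column, and two nodes $x_i,y_i$ for each round. Give each
of these nodes $w$ a copy $w'$. We use the following sets of edges:
\begin{itemize}
    \item The \emph{base} $B$ consists of all edges $(r_j,r'_j)$ and
        $(c_k,c'_k)$, and the edges $(r_j,c_k)$ with $M_{jk}=1$.
    \item The \emph{full set} $F_i$ of round $i$ joins $x_i$ to $x'_i$ and to
        every $r'_j$, and it joins $y_i$ to $y'_i$ and to every $c'_k$.
    \item The \emph{question} $Q_i\subseteq F_i$ consists of the edges
        $(x_i,r'_j)$ with $u^i_j=1$ and $(y_i,c'_k)$ with $v^i_k=1$.
\end{itemize}
Only $Q_i$ depends on the vectors. The nodes form eight layers of size $n$,
\[
    x' \link{} x \link{u} r' \link{} r \link{M} c \link{} c' \link{v} y
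    \link{} y' ,
\]
and every edge joins two consecutive layers. Hence all our graphs are subgraphs
of one complete bipartite graph $K_{4n,4n}$.

We run one phase for each round $i$, as follows.
\begin{center}
\begin{tabular}{lll}
    & \emph{Incremental} & \emph{Decremental}\\
    \hline
    Before the first phase & $B$ & $B\cup F_0\cup\cdots\cup F_{n-1}$\\
    \hline
    Phase $i$, step 1 & insert $Q_i$ & delete $F_i\setminus Q_i$\\
    Phase $i$, step 2 & query & query\\
    Phase $i$, step 3 & insert $F_i\setminus Q_i$ & delete $Q_i$\\
    \hline
\end{tabular}
\end{center}
At the query of phase $i$ the edge set is $B\cup Q_i\cup\bigcup_{h\in I}F_h$.
Here $I$ is the set of earlier rounds in the incremental case, and the set of
later rounds in the decremental case.

\begin{lemma}\label{lem:matching}
    Let $I\subseteq[n]\setminus\{i\}$. The graph with edge set
    $B\cup Q_i\cup\bigcup_{h\in I}F_h$ has a matching of more than $2n+2|I|$
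    edges if and only if $(u^i)^TMv^i=1$.
\end{lemma}
\begin{proof}
    Let $W$ consist of all nodes $r_j$ and $c_k$ and the nodes $x_h,y_h$ with
    $h\in I$, so that $|W|=2n+2|I|$. Call $r_j$ \emph{selected} if $u^i_j=1$,
    and $c_k$ \emph{selected} if $v^i_k=1$. The product is $1$ exactly when
    some edge $(r_j,c_k)$ has both endpoints selected.

    Suppose there is such an edge. In the matching $\{(w,w') : w\in W\}$,
    replace the two edges $(r_j,r'_j)$ and $(c_k,c'_k)$ by the three edges
    $(x_i,r'_j)$, $(r_j,c_k)$ and $(y_i,c'_k)$. As $i\notin I$, this gives a
    matching of size $|W|+1$.

    Suppose there is no such edge. In $W$, replace every selected node by its
    copy. The resulting set is a vertex cover:
    \begin{itemize}
        \item it contains one endpoint of each edge $(r_j,r'_j)$ and
            $(c_k,c'_k)$, and an unselected endpoint of each edge $(r_j,c_k)$;
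        \item every edge of $Q_i$ ends in the copy of a selected node;
        \item every edge of $F_h$ with $h\in I$ ends in $x_h$ or $y_h$.
    \end{itemize}
    So no matching has more than $|W|$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
    Suppose that an algorithm of either kind exists, where we may assume
    $\eps\le 1$. Given $M$, reach the starting graph in the table by insertions
    from the empty graph or by deletions from $K_{4n,4n}$, and then run the
    phases. Phase $i$ needs only the vectors $u^i,v^i$, and by
    Lemma~\ref{lem:matching} its query determines $(u^i)^TMv^i$. This solves
    OuMv. The graph has $8n$ nodes, each of the $16n^2$ possible edges is
    updated at most once, and there are $n$ queries. The total time is thus
    $O(n^2\cdot n^{1-\eps}+n\cdot n^{2-\eps})=O(n^{3-\eps})$, contradicting
    Theorem~\ref{thm:oumv}.
\end{proof}

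\end{document}
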